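\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bPi}{\mathbf\Pi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of max balance\\ for large deviation limits of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A theorem of Puhalskii derives the Large Deviation Principle (LDP) for exponentially tight invariant measures from a trajectorial LDP and characterises the deviation function by max balance equations. The processes need not be Markov and there may be infinitely many equilibria. A short proof of the theorem is given, under the original hypotheses. It is shown that, if the max fluxes between two sets of equilibria differed, then more probability would cross a certain level set in one direction than in the other. No analysis of optimal trajectories at the boundary of a cut is needed.
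\end{abstract}

\section{Introduction}

Consider stochastic processes $X^n=(X^n_t,\,t\ge0)$, $n\in\mathbb N$, whose trajectories lie in the Skorohod space $\D=\D(\R_+,\bS)$ over a metric space $\bS$. Suppose that the distribution of $X^n_t$ does not depend on time:
\begin{equation}\label{eq:inv}
\bP(X^n_t\in\Gamma)=P^n(\Gamma)\quad\text{for all $t\ge0$ and all Borel $\Gamma\subset\bS$.}
\end{equation}
The problem is to pass from an LDP for the trajectories to an LDP for the measures $P^n$.

The model case is the diffusion $dX^n_t=b(X^n_t)\,dt+n^{-1/2}\,dW_t$. When the flow of $b$ has several attractors, the quasipotential determines the deviation function of the $P^n$ only after its values on the attractors are known. Freidlin and Wentzell \cite[Chapter 6]{FW} found those values by means of an embedded Markov chain. One may instead extract a subsequential LDP and take limits in the invariance equation, as Borkar and Sundaresan \cite{BS} do for mean field models, but the resulting fixed point equation has many solutions in general. Gao and Liu \cite{GL} and Gao and Han \cite{GH} discuss this selection problem in terms of weak KAM theory.

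Puhalskii \cite{Puh20} supplied the missing equations. By \eqref{eq:inv}, the probability fluxes into and out of any set are equal. He deduced that the max fluxes between any two complementary sets of equilibria are equal too, and that this property singles out the limit. The theorem is applied to jump diffusions in \cite{Puh20} and to loss networks in \cite{Puh22}. The only proof we know is the original one. It cuts the state space where the max fluxes issuing from the two sets of equilibria coincide. Since large deviation bounds do not distinguish the two sides of a boundary, evaluating the fluxes across that cut is delicate. One has to locate optimal boundary points, approximate the cut by a net of neighbourhoods and treat degenerate partitions separately, see part 4 of Lemma 3.1 and Lemmas 3.4--3.6 in \cite{Puh20}.

The purpose of this note is to show that a different cut makes all of that unnecessary. We suppose that balance fails, and we cut along a level set of just one of the two fluxes, at a level inside the supposed gap. The gap leaves enough room for crude estimates to give a contradiction. The preparatory work is shortened as well. A compactness argument replaces the study of hitting times, and a single one-sided estimate justifies every passage to the limit in time. The compactness method, the use of cuts and the uniqueness argument are taken over from \cite{Puh20}, but no result of that paper is invoked.

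The note is arranged as follows. Section \ref{sec:setup} lists the hypotheses, states the theorem and outlines the main step. Section \ref{sec:proof} contains the proof. A standard lemma on mixtures is proved in the appendix.

\section{The setup and the LDP for invariant measures}\label{sec:setup}

We use the terminology of Puhalskii \cite{Puh01}. A \emph{deviability} on a metric space $\mathbb E$ is a function $\bPi:\mathbb E\to[0,1]$ with supremum $1$ such that the sets $\{\bPi\ge\gamma\}$, $\gamma>0$, are compact. In particular, it is upper semicontinuous. We write $\bPi(\Gamma)=\sup_{x\in\Gamma}\bPi(x)$, with $\sup\emptyset=0$. Borel probability measures $Q_n$ on $\mathbb E$ \emph{Large Deviation (LD) converge} to $\bPi$ if
\[
\liminf_{n\to\infty}Q_n(G)^{1/n}\ge\bPi(G)\quad\text{and}\quad
\limsup_{n\to\infty}Q_n(F)^{1/n}\le\bPi(F)
\]
for all open $G$ and closed $F$. This is the LDP for rate $n$ with deviation function $-\ln\bPi$. The $Q_n$ are \emph{exponentially tight} if $\limsup_nQ_n(\mathbb E\setminus K)^{1/n}$ can be made arbitrarily small by the choice of a compact set $K$. An LD limit along a subsequence is called an \emph{LD limit point}. We need one general result, see \cite[Section 3.1]{Puh01}: every subsequence of an exponentially tight sequence has a further subsequence that LD converges to a deviability. We also recall that Skorohod convergence to a continuous trajectory is locally uniform.

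Let $d$ denote the metric on $\bS$, let $u\vee v=\max(u,v)$, and, for $X\in\D$, let $\pi_sX=(X_t,\,t\le s)$ and $\theta_sX=(X_{s+t},\,t\ge0)$. The hypotheses are those of \cite{Puh20}, with the same numbering.

\subparagraph{2.1}
To each $x\in\bS$ corresponds a deviability $\bPi_x$ on $\D$, which vanishes outside the set of continuous trajectories starting at $x$. The regular conditional distributions of $X^n$ given $X^n_0$ can be chosen so that $\bP(X^n\in\cdot\,|X^n_0=x^n)$ LD converge to $\bPi_x$ whenever $x^n\in\supp P^n$ and $x^n\to x$. (Here $n$ may run through a subsequence, see Remark \ref{re:sub}.)

\subparagraph{2.2}
The map $(x,X)\mapsto\bPi_x(X)$ is upper semicontinuous. If $K\subset\bS$ is compact and $\gamma\in(0,1]$, then $\bigcup_{x\in K}\{X:\bPi_x(X)\ge\gamma\}$ is compact.

\subparagraph{2.3}
The identity $\bPi_x(X)=\bPi_x(\pi_s^{-1}(\pi_sX))\,\bPi_{X_s}(\theta_sX)$ holds for all $x$, $X$ and $s$.

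\medskip
Put $\Pi_{x,t}(\Gamma)=\bPi_x(\{X:X_t\in\Gamma\})$. Here and below, a point is identified with the corresponding singleton.

\subparagraph{2.4}
There is a set $A\subset\bS$ that meets every compact set in finitely many points and has the following properties:
\begin{enumerate}
\item[(1)] $\bPi_x(X)=1$ implies that $\inf_{t\ge0}d(X_t,A)=0$;
\item[(2)] for $a\in A$, the constant trajectory $X\equiv a$ has $\bPi_a(X)=1$;
\item[(3)] for $a,a'\in A$, there is $t>0$ with $\Pi_{a,t}(a')>0$;
\item[(4)] given $\epsilon>0$, there is $\delta>0$ such that every $x$ with $d(x,A)<\delta$ admits $a\in A$ and $s_0,s_1>0$ with $\Pi_{x,s_0}(a)>1-\epsilon$ and $\Pi_{a,s_1}(x)>1-\epsilon$;
\item[(5)] given $x\in\bS$ and $\epsilon>0$, there are $\delta>0$, $t_0$ and $t_1$ such that $d(x,x')<\delta$ implies $\Pi_{x,t_0}(x')>1-\epsilon$ and $\Pi_{x',t_1}(x)>1-\epsilon$.
\end{enumerate}

\subparagraph{2.5}
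Given a compact set $K_1\subset\bS$ and $\epsilon>0$, there is a compact set $K_2\subset\bS$ with $\limsup_{t\to\infty}\sup_{x\in K_1}\Pi_{x,t}(\bS\setminus K_2)<\epsilon$.

\bigskip
Lemma \ref{le:limit} below shows that the limit
\[
\Pi(x,y)=\lim_{t\to\infty}\Pi_{x,t}(y)
\]
exists. Let $\Pi(x,\Gamma)=\sup_{y\in\Gamma}\Pi(x,y)$. For a $[0,1]$-valued function $f$ defined on $\Gamma$, the \emph{max flux} from $\Gamma$ to $\Gamma'$ is
\[
\Phi_f(\Gamma,\Gamma')=\sup_{x\in\Gamma}f(x)\Pi(x,\Gamma').
\]
A function $f$ defined on $A$ satisfies \emph{max balance} if
\begin{equation}\label{eq:balance}
\Phi_f(A',A'')=\Phi_f(A'',A')\quad\text{for every partition $\{A',A''\}$ of $A$.}
\end{equation}

\begin{theorem}[Puhalskii {\cite[Theorem 2.1]{Puh20}}]\label{the:main}
Assume \eqref{eq:inv} and {\bf 2.1}--{\bf 2.5}. Let the $P^n$ be exponentially tight and let $\bPi$ be one of their LD limit points. Then
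\begin{enumerate}
\item the restriction of $\bPi$ to $A$ satisfies max balance and has supremum $1$, and no other function from $A$ to $[0,1]$ has these two properties;
\item $\bPi(x)=\Phi_{\bPi}(A,x)$ for every $x\in\bS$;
\item the whole sequence $P^n$ LD converges to $\bPi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main step runs as follows. Suppose that the max flux $\alpha$ from $A'$ to $A''$ exceeds the reverse max flux $\beta$. Take $c\in(\beta,\alpha)$ and let $\Gamma=\{x:\Phi_{\bPi}(A'',x)<c\}$. All nearly optimal transitions from $A'$ to $A''$ leave $\Gamma$, so the flux out of $\Gamma$ is at least $\alpha$. A long transition into $\Gamma$ passes through $A$. It carries at most $c$ if it passes through $A''$, and at most $\alpha\beta/c$ if it passes through $A'$. Both numbers are less than $\alpha$, which is incompatible with \eqref{eq:inv}.
\end{remark}

\begin{remark}\label{re:sub}
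Condition {\bf 2.1} is applied along subsequences in \cite{Puh20} too, see the proofs of Lemmas 3.2 and 3.3 there, and it has to be understood that way. Otherwise it would not tie the $\bPi_x$ to the processes $X^n_t\equiv(-1)^n$ at all, and part 3 fails for those processes. The two readings agree if $d(x,\supp P^n)\to0$ for every $x$.
\end{remark}

\section{Long-time limits and max balance}\label{sec:proof}

In this section we prove Theorem \ref{the:main}. We write $\Phi$ for $\Phi_{\bPi}$.

If $X_s=Y_0=z$ and $Z$ follows $X$ until time $s$ and $Y$ afterwards, then $\bPi_x(Z)\ge\bPi_x(X)\bPi_z(Y)$ by {\bf 2.3}. Consequently,
\begin{equation}\label{eq:concat}
\Pi_{x,s+t}(y)\ge\Pi_{x,s}(z)\Pi_{z,t}(y).
\end{equation}
Thus the function $V(x,y)=\sup_{t\ge0}\Pi_{x,t}(y)$ satisfies
\begin{equation}\label{eq:V}
V(x,y)\ge V(x,z)V(z,y).
\end{equation}

The first lemma is a version of Lemma 2.2 in Freidlin and Wentzell \cite[Chapter 4]{FW} and of part 1 of Lemma 3.1 in Puhalskii \cite{Puh20}.

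\begin{lemma}\label{le:attract}
Let $K\subset\bS$ be compact and $\epsilon,\delta\in(0,1)$. There exists $T$ such that, if $x\in K$ and $\bPi_x(X)\ge\epsilon$, then $d(X_s,A)<\delta$ for some $s\le T$.
\end{lemma}

\begin{proof}
By {\bf 2.2}, the trajectories that violate the assertion for a given $T$ form a compact set, and these sets decrease in $T$. If none of them is empty, then there are $x$ and $X$ with $\bPi_x(X)\ge\epsilon$ and $d(X_s,A)\ge\delta$ for all $s\ge0$.

Trajectories that agree with $X$ on $[0,s]$ converge to $X$ as $s\to\infty$. By upper semicontinuity, $\bPi_x(\pi_s^{-1}(\pi_sX))\to\bPi_x(X)>0$, so {\bf 2.3} gives $\bPi_{X_s}(\theta_sX)\to1$. Since $\Pi_{x,s}(X_s)\ge\epsilon$, condition {\bf 2.5} confines $X_s$ to a compact set for all large $s$. By {\bf 2.2}, the $\theta_sX$ have a limit point $Y$, as $s\to\infty$, with $\bPi_{Y_0}(Y)=1$. But $d(Y_t,A)\ge\delta$ for all $t$, contrary to {\bf 2.4}(1).
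\end{proof}

\begin{lemma}\label{le:limit}
The limit $\Pi(x,y)$ exists and equals $\sup_{a\in A}V(x,a)V(a,y)$. If $K\subset\bS$ is compact and $\epsilon\in(0,1)$, then, for all large $t$,
\begin{equation}\label{eq:unif}
\Pi_{x,t}(y)\le\Pi(x,y)+2\epsilon\quad\text{for all $x\in K$ and $y\in\bS$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $W(x,y)=\sup_{a\in A}V(x,a)V(a,y)$. By {\bf 2.4}(2), $\Pi_{a,t}(a)=1$ for $a\in A$ and all $t$. Hence \eqref{eq:concat} gives $\Pi_{x,t}(y)\ge\Pi_{x,s}(a)\Pi_{a,s'}(y)$ for $t\ge s+s'$, so that $\liminf_{t\to\infty}\Pi_{x,t}(y)\ge W(x,y)$. It remains to prove \eqref{eq:unif} with $W$ in place of $\Pi$.

Take $\delta\in(0,1)$ from {\bf 2.4}(4) and $T$ from Lemma \ref{le:attract}. Let $t\ge T$, $x\in K$ and $X_t=y$. We claim that $\bPi_x(X)\le W(x,y)+2\epsilon$, and we may assume that $\bPi_x(X)\ge\epsilon$. Then $z=X_s$ satisfies $d(z,A)<\delta$ for some $s\le t$, so $V(z,a)V(a,z)\ge1-2\epsilon$ for some $a\in A$. By {\bf 2.3}, $\bPi_x(X)\le V(x,z)V(z,y)$. By \eqref{eq:V},
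\[
W(x,y)\ge V(x,z)V(z,a)V(a,z)V(z,y)\ge\bPi_x(X)-2\epsilon.\qedhere
\]
\end{proof}

\begin{remark}
The device of making a detour to $A$ and waiting there comes from the proof of Lemma 3.1 in \cite{Puh20}. The formula for $\Pi$ parallels the representation of the Peierls barrier through the Aubry set in weak KAM theory, see Fathi \cite{Fat}.
\end{remark}

We record some consequences. By Lemma \ref{le:limit} and \eqref{eq:V}, $\Pi\le V$, with equality if either argument lies in $A$. Hence
\begin{equation}\label{eq:through}
\Pi(x,y)=\sup_{a\in A}\Pi(x,a)\Pi(a,y).
\end{equation}
Since $\Pi_{x,t}(\bS)=1$, we obtain from \eqref{eq:unif} and \eqref{eq:through} that
\begin{equation}\label{eq:one}
\Pi(x,\bS)=\Pi(x,A)=1.
\end{equation}
Lemma \ref{le:limit} and \eqref{eq:V} also give $\Pi(x,z)V(z,y)\le\Pi(x,y)$, so $\Phi(\Gamma,z)V(z,y)\le\Phi(\Gamma,y)$ for any set $\Gamma$. By {\bf 2.4}(5), $V(z,y)$ and $V(y,z)$ tend to $1$ as $z\to y$. Therefore \emph{the function $\Phi(\Gamma,\cdot)$ is continuous}. As $\Pi\le V$, we also have
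\begin{equation}\label{eq:triangle}
\Phi(\Gamma,z)\Pi(z,\Gamma')\le\Phi(\Gamma,\Gamma').
\end{equation}

The next lemma turns inequalities for probabilities into inequalities for max fluxes.

\begin{lemma}\label{le:compare}
Let $G,G'\subset\bS$ be open and $F,F'\subset\bS$ be closed. If
\[
\bP(X^n_0\in G,\,X^n_t\in G')\le\bP(X^n_0\in F,\,X^n_t\in F')\quad\text{for all $n$ and $t$,}
\]
then $\Phi(G,G')\le\Phi(F,F')$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:mix}, $\sup_{x\in G}\bPi(x)\Pi_{x,t}(G')\le\sup_{x\in F}\bPi(x)\Pi_{x,t}(F')$. As $t\to\infty$, the lower limit of the left side is at least $\Phi(G,G')$. By \eqref{eq:unif} with $K=\{\bPi\ge\epsilon\}$, the right side is eventually at most $\Phi(F,F')+2\epsilon$.
\end{proof}

\begin{lemma}\label{le:rep}
For all $y\in\bS$, $\bPi(y)=\Phi(\bS,y)=\Phi(A,y)$. In particular, $\bPi(A)=1$.
\end{lemma}

\begin{proof}
Let $G$ and $F$ be the open and closed balls of radius $r$ about $y$. By \eqref{eq:inv}, Lemma \ref{le:compare} applies and yields $\Phi(\bS,G)\le\Phi(F,\bS)$ and $\Phi(G,\bS)\le\Phi(\bS,F)$. In view of \eqref{eq:one}, it follows that
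\[
\Phi(\bS,y)\le\bPi(F)\quad\text{and}\quad\bPi(y)\le\Phi(\bS,F).
\]
Let $r\to0$. Since $\bPi$ is upper semicontinuous and $\Phi(\bS,\cdot)$ is continuous, $\bPi(y)=\Phi(\bS,y)$. Now \eqref{eq:through} gives $\Phi(\bS,y)=\sup_{a\in A}\Phi(\bS,a)\Pi(a,y)=\Phi(A,y)$. Finally, $1=\sup_y\Phi(A,y)\le\bPi(A)$.
\end{proof}

\begin{lemma}[Max balance]\label{le:balance}
For every partition $\{A',A''\}$ of $A$, $\Phi(A',A'')=\Phi(A'',A')$.
\end{lemma}

\begin{proof}
Let $\alpha=\Phi(A',A'')$ and $\beta=\Phi(A'',A')$. By symmetry, it suffices to rule out $\beta<\alpha$. Suppose that $\beta<c<\alpha$ and consider the continuous function $v(x)=\Phi(A'',x)$. Since $v(X^n_0)$ and $v(X^n_t)$ have the same distribution,
\[
\bP\bigl(v(X^n_0)<c\le v(X^n_t)\bigr)=\bP\bigl(v(X^n_t)<c\le v(X^n_0)\bigr).
\]
Hence, by Lemma \ref{le:compare},
\begin{equation}\label{eq:cut}
\Phi(\{v<c\},\{v>c\})\le\Phi(\{v\ge c\},\{v\le c\}).
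\end{equation}

\emph{The left side of \eqref{eq:cut} is at least $\alpha$.} Indeed, let $a'\in A'$ and $a''\in A''$ satisfy $\bPi(a')\Pi(a',a'')>c$. Then $v(a')\le\beta<c$. On the other hand, by $\Pi(a'',a'')=1$ and Lemma \ref{le:rep},
\[
v(a'')\ge\bPi(a'')\ge\bPi(a')\Pi(a',a'')>c.
\]
The supremum of $\bPi(a')\Pi(a',a'')$ over such pairs is $\alpha$.

\emph{The right side of \eqref{eq:cut} is less than $\alpha$.} Let $v(x)\ge c\ge v(y)$. We split the supremum in \eqref{eq:through} between $A'$ and $A''$, using $\Pi(a,y)\le1$ on $A'$ and $\bPi(x)\Pi(x,a)\le\bPi(a)$ on $A''$. This gives
\begin{equation}\label{eq:split}
\bPi(x)\Pi(x,y)\le\bigl(\bPi(x)\Pi(x,A')\bigr)\vee v(y).
\end{equation}
By \eqref{eq:triangle}, $v(x)\Pi(x,A')\le\beta$, so $\Pi(x,A')\le\beta/c<1$. Then $\Pi(x,A'')=1$ by \eqref{eq:one}, and \eqref{eq:triangle} yields $\Phi(A',x)\le\alpha$. By Lemma \ref{le:rep}, $\bPi(x)=\Phi(A',x)\vee v(x)\le\alpha\vee v(x)$, whence
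\[
\bPi(x)\Pi(x,A')\le\frac{\alpha\beta}{c}\vee\beta=\frac{\alpha\beta}{c}.
\]
By \eqref{eq:split}, the right side of \eqref{eq:cut} is at most $(\alpha\beta/c)\vee c<\alpha$. This is a contradiction.
\end{proof}

The uniqueness argument that follows is essentially the one in Puhalskii \cite[Lemma 3.6]{Puh20}, which goes back to Schneider and Schneider \cite{SS}.

\begin{lemma}\label{le:unique}
If $f:A\to[0,1]$ has supremum $1$ and satisfies \eqref{eq:balance}, then $f=\bPi$ on $A$.
\end{lemma}

\begin{proof}
Suppose not. Name the two functions $g$ and $h$ in such a way that $A'=\{a\in A:g(a)<h(a)\}$ is nonempty, and let $A''=A\setminus A'$. On $A'$ we have $g\le\bPi$. Since compact sets meet $A$ in finite sets, $g$ exceeds any positive level at only finitely many points of $A'$. Hence the suprema of $g(a)$ and of $g(a)\Pi(a,A'')$ over $a\in A'$ are attained. The first supremum is therefore less than $1$, so $A''\ne\emptyset$. Then $\Pi(a,A'')>0$ for all $a\in A'$ by {\bf 2.4}(3). As the second supremum is attained,
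\[
\Phi_h(A',A'')>\Phi_g(A',A'')=\Phi_g(A'',A')\ge\Phi_h(A'',A'),
\]
contrary to max balance for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Parts 1 and 2 are contained in Lemmas \ref{le:rep}--\ref{le:unique}. They hold for every LD limit point, and the function $\Pi(x,y)$ does not depend on the limit point. So all LD limit points agree on $A$ by part 1, and on $\bS$ by part 2. By exponential tightness, every subsequence of the $P^n$ has a further subsequence that LD converges, necessarily to $\bPi$. Part 3 follows.
\end{proof}

\begin{remark}
The regularity of $\Pi(x,y)$ that is announced along with the theorem in \cite{Puh20} also follows at once. Lemma \ref{le:limit} gives $\Pi(x',y')\ge V(x',x)\Pi(x,y)V(y,y')$, so $\Pi$ is jointly continuous by {\bf 2.4}(5). For compact $K$ and $\gamma>0$, the closed set $\{(x,y):x\in K,\ \Pi(x,y)\ge\gamma\}$ is compact by {\bf 2.5}. Hence so is its projection $\bigcup_{x\in K}\{y:\Pi(x,y)\ge\gamma\}$.
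\end{remark}

\appendix
\section{On the LD convergence of mixtures}

The following lemma is a special case of the LDP for mixtures, see Dinwoodie and Zabell \cite{DZ}, Chaganty \cite{Cha} and Biggins \cite{Big}. It plays the role of Lemma A.1 in \cite{Puh20}. The usual covering proof is included for completeness.

\begin{lemma}\label{le:mix}
Assume {\bf 2.1}. Let the $P^n$ be exponentially tight and let $n$ run through a subsequence along which they LD converge to $\bPi$. Then, for $t\ge0$, open $G,G'$ and closed $F,F'$,
\begin{align*}
\liminf_n\bP(X^n_0\in G,\,X^n_t\in G')^{1/n}&\ge\sup_{x\in G}\bPi(x)\Pi_{x,t}(G'),\\
\limsup_n\bP(X^n_0\in F,\,X^n_t\in F')^{1/n}&\le\sup_{x\in F}\bPi(x)\Pi_{x,t}(F').
\end{align*}
\end{lemma}

\begin{proof}
Points outside $\supp P^n$ may be ignored. Indeed, those lying in a given compact set are covered by countably many open $P^n$-null sets, so $P^n(\bS\setminus\supp P^n)^{1/n}\to0$ by exponential tightness.

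Let $q_n(z,\Gamma)=\bP(X^n_t\in\Gamma|X^n_0=z)^{1/n}$ and fix $\epsilon>0$. Each $x\in\bS$ is the centre of an open ball $B_x$ such that, for all large $n$ and all $z\in B_x\cap\supp P^n$,
\begin{equation}\label{eq:local}
q_n(z,G')\ge\Pi_{x,t}(G')-\epsilon\quad\text{and}\quad q_n(z,F')\le\Pi_{x,t}(F')+\epsilon.
\end{equation}
Otherwise one of these bounds would fail along a subsequence of points $z^n\in\supp P^n$ converging to $x$. That would contradict {\bf 2.1}, because the map $X\mapsto X_t$ is continuous at every $X$ with $\bPi_x(X)>0$. Shrinking the balls, we may assume that $\bPi(\cl B_x)\le\bPi(x)+\epsilon$, and that $B_x\subset G$ if $x\in G$.

For $x\in G$, integration over $B_x$ and \eqref{eq:local} show that the lower limit in the lemma is at least $\bPi(x)(\Pi_{x,t}(G')-\epsilon)$. For the upper limit, cover the compact set $F\cap\{\bPi\ge\epsilon\}$ by finitely many balls $B_{x_i}$ with $x_i\in F$. The uncovered part of $F$ is closed and has deviability at most $\epsilon$. By \eqref{eq:local}, the upper limit is at most
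\[
\epsilon\vee\max_i\bigl(\bPi(x_i)+\epsilon\bigr)\bigl(\Pi_{x_i,t}(F')+\epsilon\bigr).
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
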